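\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\RC}{\check R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Vir}{\mathit{Vir}}
\newcommand{\CKS}{C\!K_6}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pr}{\noindent{\sc Proof}\quad}
\newcommand{\myqed}{\hfill\rule[-2pt]{3pt}{6pt}\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{note}{Note}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\large\bf A short proof of the classification of simple physical conformal superalgebras}
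\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simple physical conformal superalgebras are classified by linear algebra in the orthogonal Lie algebra of the space of supercharges. This gives a short proof of Yamamoto's theorem, including the one-parameter family with $4$ supercharges. A single argument covers all the cases with more than $4$ supercharges.
\end{abstract}

\section{Introduction}

The Neveu--Schwarz algebra and its extensions are spanned by the coefficients of finitely many fields, and their brackets are encoded by operator product expansions
\begin{equation}
a(z)b(w)\sim\sum_{n\ge0}\frac{(a_{(n)}b)(w)}{(z-w)^{n+1}}.
\end{equation}
The operations $a_{(n)}b$ are axiomatized by the notion of a conformal superalgebra \cite{K1}. Such an algebra is called physical when it is spanned, up to derivatives, by one Virasoro field and finitely many fields of weights $\frac32$, $1$ and $\frac12$. The primary fields of weight $\frac32$ are the supercharges. They form a quadratic space $V$, whose dimension we denote by $N$.

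Kac \cite{K2} approached the classification of the simple physical algebras through groups acting transitively on quadrics. Yamamoto \cite{Y} found that a family with $N=4$, the centerless form of the large $N=4$ algebras of \cite{STP}, was missing from Kac's list. His list, for isomorphisms that preserve the Virasoro field, is
\[
\Vir,\quad K_1,\quad K_2,\quad K_3,\quad S_2,\quad W_2,\quad N_4,\quad N_4^\alpha\ (\alpha^2\ne1),\quad \CKS .
\]
His proof first reconstructs a conformal superalgebra from its quasi-primary vectors. It then examines left ideals of the Clifford algebra of $V$, with separate arguments for odd $N$, for $N>8$, for $N=6$ and for $N=8$; the last two solve systems of quadratic equations in the structure constants. Later Fattori, Kac and Retakh \cite[Section 6]{FKR} obtained a more general result from the classification of all finite simple Lie conformal superalgebras \cite{FK}. That route rests on the classification of simple linearly compact Lie superalgebras \cite{K3}.

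We will prove Yamamoto's theorem (Theorem \ref{main}) without these classifications, the reconstruction theorem or the study of left ideals. The product of two supercharges gives a linear map $\varphi$ from $\so(V)$ to the space of weight $1$. That space acts on $V$, so we get an operator $T$ on $\so(V)$. The main observation is that $\ker\varphi$ is the annihilator of the Virasoro field in a Clifford module, and therefore a Lie subalgebra of $\so(V)$. For $N\ge5$ the simplicity of $\so(V)$ then forces $T=1$. It follows that the fields of weight $\frac12$ form a proper nonzero submodule of $\Lambda^3V$, which is possible only for $N=6$ (section 6).

Several ingredients are not new. The Clifford action (section 3) goes back to Hasiewicz, Thielemans and Troost \cite{HTT} and is central in \cite{Y}, whose relations (H4)--(H6) correspond to our Proposition \ref{rel}. The nondegeneracy statements of section 4 appear in \cite{K2} and \cite{Y}. The operator $T$ (section 5) is equivalent to Yamamoto's invariant form on $V\wedge V$. We also follow him in separating $S_2$, $W_2$ and $N_4$ by a submodule of $\Lambda^3V$, and in shifting the conformal vector. All that we need of this is proved below. The new part is the treatment of $N\ge5$ by Propositions \ref{kernel}, \ref{one} and \ref{six}. We quote only textbook facts on Lie algebras and the constructions of the algebras named in the list.

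\section{Preliminaries}

The ground field is $\C$, and $\N=\{0,1,2,\dots\}$.

\begin{definition}\rm
A {\it conformal superalgebra} is a $\mathbb Z/2\mathbb Z$-graded $\C[\partial]$-module $R$, with operators $x_{(n)}$ on $R$ ($n\in\N$) of parity $p(x)$ depending linearly on $x\in R$, and with an even {\it conformal vector} $L$, such that
\begin{itemize}
\item[(C0)] $x_{(n)}y=0$ for $n\gg0$,
\item[(C1)] $(\partial x)_{(n)}=-n\,x_{(n-1)}$,
\item[(C2)] $x_{(n)}y=(-1)^{p(x)p(y)}\sum_j\frac{(-1)^{n+j+1}}{j!}\,\partial^j(y_{(n+j)}x)$,
\item[(C3)] $[x_{(m)},y_{(n)}]=\sum_j\binom mj(x_{(j)}y)_{(m+n-j)}$,
\item[(V)] $L_{(0)}=\partial$, $L_{(1)}$ is diagonalizable, $L_{(1)}L=2L$ and $L_{(2)}L=0$.
\end{itemize}
\end{definition}

The bracket in (C3) is the supercommutator. Each $x_{(0)}$ is a derivation of all the products and commutes with $\partial$. The eigenvalues of $L_{(1)}$ are the {\it weights}, and $R^\Delta$ is the eigenspace of weight $\Delta$. If $x\in R^\Delta$ then $x_{(n)}$ raises weights by $\Delta-n-1$.

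An ideal is a $\C[\partial]$-submodule stable under all $x_{(n)}$. We call $R\ne0$ {\it simple} if $0$ and $R$ are its only ideals. Isomorphisms are required to preserve $L$. If this requirement is dropped we speak of an {\it equivalence}.

\begin{definition}\rm
$R$ is {\it physical} if it is generated as a $\C[\partial]$-module by $L$ and finitely many vectors of weights $\frac32$, $1$, $\frac12$, those of weight $1$ being even and the others odd.
\end{definition}

We fix some notation for a space $V$ with a nondegenerate symmetric form $(\cdot,\cdot)$ and an orthonormal basis $e_1,\dots,e_N$. The monomials in the $e_i$ are orthonormal for the induced form $\langle\cdot,\cdot\rangle$ on $\Lambda^kV$. The contraction $\iota_v$ is the adjoint of $v\wedge{}$, and $*$ is the Hodge operator. We identify $\Lambda^2V$ with $\so(V)$ by
\[
(u\wedge v)x=(v,x)u-(u,x)v,\qquad\text{so that}\qquad\langle b,x\wedge y\rangle=(x,by).
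\]
The following facts are standard \cite[Lectures 18, 19]{FH}.
\begin{itemize}
\item[(O1)] For $N\ge5$ the Lie algebra $\so(V)$ is simple, and $\langle\cdot,\cdot\rangle$ is a nonzero multiple of its Killing form.
\item[(O2)] For $N\ge5$, $N\ne6$, the $\so(V)$-module $\Lambda^3V$ is irreducible. For $N=6$ it is the sum of two inequivalent irreducible modules $\Lambda^3_\pm$ of dimension $10$, which a reflection interchanges.
\item[(O3)] For $N=4$ we have $SO(V)=(SL_2\times SL_2)/\{\pm1\}$ and $\Lambda^3V\cong V\cong\C^2\otimes\C^2$. The two ideals $\mathfrak{sl}_2$ of $\so(V)$ are the eigenspaces of $*$ for the eigenvalues $\pm1$.
\end{itemize}

\section{Physical conformal superalgebras}

Let $R\ne0$ be physical. Set
\[
V=\{v\in R^{3/2}\mid L_{(2)}v=0\},\qquad A=R^1,\qquad F=R^{1/2},\qquad \RC=\C L\oplus V\oplus A\oplus F,
\]
and $N=\dim V$. All weights are positive, so $L_{(n)}\RC=0$ for $n\ge2$. For $x\in\RC$ of weight $\Delta$, the axioms (C1) and (C3) give
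\begin{equation}\label{vir}
[L_{(m)},x_{(0)}]=m(\Delta-1)\,x_{(m-1)},\qquad L_{(2)}\partial^kx=k(2\Delta+k-1)\,\partial^{k-1}x .
\end{equation}
By the second formula $R^{3/2}=V\oplus\partial F$, so $\RC$ generates the $\C[\partial]$-module $R$. It does so freely: applying $L_{(2)}^m$ to a relation $\sum_{k\le m}\partial^kx_k=0$ with $x_k\in\RC$ gives $x_m=0$.

Let $u,v\in V$, $a\in A$ and $f\in F$. By (\ref{vir}) we have $L_{(2)}(a_{(0)}v)=0$ and $L_{(2)}(u_{(0)}v)=u_{(1)}v$. Using (C2) and $R^2=\C L\oplus\partial A$, we can therefore write
\begin{gather*}
u_{(0)}v=2(u,v)L+\partial\varphi(u\wedge v),\qquad u_{(1)}v=2\varphi(u\wedge v),\\
a_{(0)}x=ax\quad(x\in\RC),\qquad a_{(1)}v=\psi_a(v),\qquad v_{(0)}f=v\bullet f.
\end{gather*}
Here $(\cdot,\cdot)$ is a symmetric form on $V$, and $\varphi:\Lambda^2V\to A$, $\psi_a:V\to F$ and $\bullet:V\otimes F\to A$ are linear maps. Every other product between $V$, $A$ and $F$ vanishes for reasons of weight or follows from these by (C2). In particular (C2) gives
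\[
v_{(0)}L=\tfrac12\partial v,\quad aL=0,\quad v_{(0)}a=-av+\partial\psi_a(v),\quad v_{(1)}a=\psi_a(v),\quad f_{(0)}a=-af,\quad f_{(0)}v=v\bullet f.
\]
Since $a_{(0)}$ is a derivation, $A$ is a Lie algebra acting on $V$ and $F$, and $(\cdot,\cdot)$, $\varphi$, $\psi$, $\bullet$ are all $A$-equivariant.

By (C3) we have $u_{(0)}^2=(u,u)\partial$. Hence the operators $\gamma(u)$ induced by $u_{(0)}$ on $R/(\partial-1)R\cong\RC$ satisfy the Clifford relation $\gamma(u)^2=(u,u)$. Explicitly,
\begin{equation}\label{cl}
\gamma(u)L=\tfrac12u,\quad\gamma(u)v=2(u,v)L+\varphi(u\wedge v),\quad\gamma(u)a=-au+\psi_a(u),\quad\gamma(u)f=u\bullet f.
\end{equation}

\begin{proposition}\label{rel}
For $u,v\in V$, $a\in A$ and $f\in F$,
\begin{align}
\varphi(u\wedge v)u&=(u,v)u-(u,u)v,\qquad\psi_{\varphi(u\wedge v)}(u)=0,\label{r1}\\
u\bullet\psi_a(u)&=(u,u)a+\varphi(u\wedge au),\label{r2}\\
(u\bullet f)u&=0,\label{r3}\\
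\psi_{v\bullet f}(u)&=(u,v)f+\varphi(u\wedge v)f,\label{r4}\\
(v\bullet f)f&=0.\label{r5}
\end{align}
\end{proposition}
\pr
The first three lines are components of the identity $\gamma(u)^2=(u,u)$, applied to $v$, $a$ and $f$ respectively. For (\ref{r4}), apply to $f$ the identity
\[
[u_{(1)},v_{(0)}]=(u_{(0)}v)_{(1)}+(u_{(1)}v)_{(0)}=2(u,v)L_{(1)}+\varphi(u\wedge v)_{(0)},
\]
and note that $u_{(1)}f=0$. For (\ref{r5}), apply the odd derivation $v_{(0)}$ to $f_{(0)}f=0$.
\myqed

\section{Simple physical conformal superalgebras}

From now on $R$ is simple and physical. The next proof is the usual transitivity argument for graded Lie algebras.

\begin{proposition}\label{nondeg}
If $x\in V$ and $(V,x)=0$, or if $x\in F$ and $(V\bullet x)V=0$, then $x=0$.
\end{proposition}
\pr
The operators $y_{(n)}$, $y\in R$, span a Lie superalgebra $\fg$, graded by the amount by which they raise weights. Its positive part is $\fg_{>0}=\C\partial\oplus V_{(0)}$, in degrees $1$ and $\frac12$. Put $M=\C x_{(0)}$ in the first case and $M=\C x_{(0)}+(V\bullet x)_{(0)}$ in the second. For $u,v\in V$, $a\in A$ and $f\in F$ we have
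\[
[u_{(0)},v_{(0)}]=2(u,v)\partial,\qquad[u_{(0)},f_{(0)}]=(u\bullet f)_{(0)},\qquad[u_{(0)},a_{(0)}]=-(au)_{(0)}.
\]
So the hypothesis makes $M$ stable under $\ad\fg_{>0}$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal $\fj$ of $\fg$ generated by $M$ is $U(\fg_{\le0})\cdot M$. It lies in degrees $\le\frac12$, so $L_{(0)}=\partial\notin\fj$.

Let $I=\{y\in R\mid y_{(n)}\in\fj\text{ for all }n\}$. It is stable under $\partial$ by (C1), and under every $z_{(m)}$ by (C3) and induction on $m$. Thus $I$ is an ideal, and $I=0$ because $L\notin I$. But $x_{(0)}\in\fj$ and the weight of $x$ is not $1$, so $x\in I$ by (\ref{vir}).
\myqed

\begin{corollary}\label{zero}
If $N=0$ then $R=\C[\partial]L$, the Virasoro conformal algebra $\Vir$.
\end{corollary}
\pr
Proposition \ref{nondeg} gives $F=0$. Then $\C[\partial]A$ is a proper ideal, so $A=0$.
\myqed

The form on $V$ is nondegenerate, so the notation of section 2 applies. Write $\bar a\in\so(V)=\Lambda^2V$ for the action of $a\in A$ on $V$. For $f\in F$, the trilinear form $(v,(u\bullet f)w)$ in $u,v,w\in V$ is alternating by (\ref{r3}). It defines an $A$-equivariant map $F\to\Lambda^3V$, which is injective by Proposition \ref{nondeg}. We use this map to identify $F$ with a subspace of $\Lambda^3V$. Then
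\begin{equation}\label{contr}
\overline{v\bullet f}=\iota_vf,\qquad af=\bar af\qquad(v\in V,\ f\in F,\ a\in A).
\end{equation}

\section{Invariants}

Define
\[
T:\so(V)\to\so(V),\quad Tb=\overline{\varphi(b)},\qquad\qquad
\theta:\Lambda^3V\to F,\quad\theta(u\wedge v\wedge w)=\psi_{\varphi(u\wedge v)}(w).
\]
The map $\theta$ is well defined by (\ref{r1}). Both maps are $A$-equivariant.

\begin{proposition}\label{det}
$R$ is determined up to isomorphism by the quadratic space $V$ together with $T$, the subspace $F\subset\Lambda^3V$ and $\theta$.
\end{proposition}
\pr
By Corollary \ref{zero} we may choose $e\in V$ with $(e,e)=1$. Then (\ref{r2}) reads
\[
a=e\bullet\psi_a(e)-\varphi(e\wedge ae).
\]
So $A$ is spanned by $\varphi(\Lambda^2V)$ and $V\bullet F$, and $a\mapsto(\bar a,\psi_a)$ embeds $A$ equivariantly in $\so(V)\oplus\Hom(V,F)$. By (\ref{r4}) and (\ref{contr}) this embedding sends
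\[
\varphi(b)\longmapsto\bigl(Tb,\ u\mapsto\theta(b\wedge u)\bigr),\qquad
v\bullet f\longmapsto\bigl(\iota_vf,\ u\mapsto(u,v)f+T(u\wedge v)f\bigr).
\]
Hence the data determine the space $A$ and the maps $\varphi$, $\psi$, $\bullet$ and $a\mapsto\bar a$. They also determine the action of $a$ on $V$, $F$ and $A$, which is the natural action of $\bar a$. These give all the products on $\RC$, and so on $R=\C[\partial]\otimes\RC$.
\myqed

\begin{proposition}\label{four}
$T$ is self-adjoint and $\tr T=\dim\so(V)$. If $N\le3$ then $T=1$. If $N=4$ then $T=1+\alpha*$ for some $\alpha\in\C$.
\end{proposition}
\pr
Consider
\[
\omega(u,v,x,y)=\langle(T-1)(u\wedge v),x\wedge y\rangle=\bigl(x,\ \varphi(u\wedge v)y-(u\wedge v)y\bigr).
\]
It is alternating in $u,v$ and in $x,y$, and it vanishes for $y=u$ by (\ref{r1}). So it is an alternating $4$-form. Thus the matrix of $T-1$ in the basis $e_i\wedge e_j$ is symmetric with zero diagonal. Finally, $\omega=0$ for $N\le3$, and $\omega$ is a multiple of the volume form for $N=4$.
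\myqed

For $N=4$, reversing the orientation changes the sign of $\alpha$. The invariant of $R$ is therefore $\alpha^2$.

\begin{proposition}\label{theta}
Suppose that $N=4$, or that $T=1$, in which case we put $\alpha=0$. For distinct $i,j,k$, the element
\[
\theta(e_i\wedge e_j\wedge e_k)-(1-\alpha^2)\,e_i\wedge e_j\wedge e_k
\]
is a combination of monomials containing none of $e_i,e_j,e_k$. In particular $\theta=(1-\alpha^2)\,\mathrm{id}$ if $N\le4$.
\end{proposition}
\pr
Let $x,y,z$ be $e_i,e_j,e_k$ in any order. Take $u=x$ and $a=\varphi(y\wedge z)$ in (\ref{r2}), and use (\ref{contr}). This gives
\[
\iota_x\theta(x\wedge y\wedge z)=T\bigl(y\wedge z+x\wedge ax\bigr).
\]
If $T=1$ then $ax=0$, and the right side is $y\wedge z$. If $N=4$, write $*(y\wedge z)=x\wedge w$, where $w$ is the remaining basis vector up to sign. Then $ax=-\alpha w$, and the right side is $(1+\alpha*)(1-\alpha*)(y\wedge z)=(1-\alpha^2)\,y\wedge z$. In both cases $\iota_x$ kills the element in the statement.
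\myqed

\begin{proposition}\label{kernel}
$\ker\varphi$ is a Lie subalgebra of $\so(V)$. Moreover, for $b,c\in\so(V)$,
\begin{equation}\label{sym}
\varphi([Tb,c])=\varphi([b,Tc]),\qquad T[Tb,c]=[Tb,Tc].
\end{equation}
\end{proposition}
\pr
By the Clifford relation, $\sigma(u\wedge v)=\frac14[\gamma(u),\gamma(v)]$ (the ordinary commutator) is a representation of $\so(V)$ on $\RC$. By (\ref{cl}) we have $\sigma(b)L=\frac14\varphi(b)$. Thus $\ker\varphi$ is the annihilator of the vector $L$, which is a subalgebra.

Since $\varphi$ is $A$-equivariant, $[\varphi(b),\varphi(c)]=\varphi([Tb,c])$. The left side is skew in $b,c$, which gives the first identity. Letting both sides act on $V$ gives the second.
\myqed

\section{Classification of simple physical conformal superalgebras}

We begin with the algebras that have more than $4$ supercharges. The ideal in the next proof is modelled on the classical fact, usually attributed to Kostant, that $\fm+[\fm,\fm]$ is an ideal when $\fm$ is the orthogonal complement of a nondegenerate subalgebra.

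\begin{proposition}\label{one}
If $N\ge5$ then $T=1$.
\end{proposition}
\pr
For large $n$ we have the Fitting decomposition
\[
\so(V)=\fs\oplus\fm,\qquad\fs=\im T^n,\quad\fm=\ker T^n.
\]
It is orthogonal because $T$ is self-adjoint, so $\langle\cdot,\cdot\rangle$ is nondegenerate on both summands. By the second identity of (\ref{sym}), $\ad\fs$ commutes with $T$, and hence preserves $\fs$ and $\fm$. By the first, $\varphi([T^nb,m])=\varphi([b,T^nm])=0$ for $m\in\fm$. Thus
\[
[\fs,\fm]\subset\ker\varphi\subset\fm.
\]
Since $\ker\varphi$ is a subalgebra, for $s_1,s_2,s_3\in\fs$ and $m,m'\in\fm$ we obtain
\[
\bigl\langle[s_1,[s_2,[s_3,m]]],\,m'\bigr\rangle=-\bigl\langle s_2,\,[[s_3,m],[s_1,m']]\bigr\rangle\in\langle\fs,\fm\rangle=0.
\]
So every product of three elements of $\ad\fs$ vanishes on $\fm$.

Suppose that $\fm\ne0$. The subspace $\fa=\{s\in\fs\mid[s,\fm]=0\}$ is an ideal of $\fs$ that commutes with $\fm$. It is therefore a proper ideal of $\so(V)$, and $\fa=0$ by (O1). Since $[\fs,[\fs,\fs]]\subset\fa$, for each $s\in\fs$ the operator $(\ad s)^3$ vanishes on $\fs$ as well as on $\fm$. Hence the Killing form of $\so(V)$ is zero on $\fs$, and $\fs=0$. This makes $T$ nilpotent, contrary to $\tr T=\dim\so(V)$.

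Thus $\fm=0$ and $\fs=\so(V)$. Now $T$ commutes with $\ad\so(V)$, so it is a scalar by Schur's lemma. Its trace shows that the scalar is $1$.
\myqed

\begin{proposition}\label{six}
If $N\ge5$ then $N=6$ and $\dim F=10$, and $R$ is unique up to isomorphism.
\end{proposition}
\pr
As $T=1$, the map $A\to\so(V)$ is onto. So $F$ is an $\so(V)$-submodule of $\Lambda^3V$, and $\theta$ is $\so(V)$-equivariant. Proposition \ref{theta} gives $\tr\theta=\binom N3$, so $F\ne0$. On the other hand, $(\iota_vf)f=0$ for all $f\in F$ and $v\in V$, by (\ref{r5}) and (\ref{contr}), whereas
\[
(\iota_{e_2}f)f=e_3\wedge e_4\wedge e_5\qquad\text{for}\quad f=e_1\wedge e_2\wedge e_3+e_1\wedge e_4\wedge e_5.
\]
Hence $F\ne\Lambda^3V$. By (O2) we have $N=6$, and after a reflection $F=\Lambda^3_+$. By Schur's lemma $\theta$ is a multiple of the projection onto $\Lambda^3_+$, and the multiple is $2$ since $\tr\theta=20$. Proposition \ref{det} now gives the uniqueness.
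\myqed

\begin{proposition}\label{small}
There is at most one $R$, up to isomorphism, for each $N\le3$. For $N=4$, $R$ is determined by $\alpha^2$ and $\dim F$. Here $\dim F=4$ if $\alpha^2\ne1$, and $\dim F\in\{0,2,4\}$ if $\alpha^2=1$.
\end{proposition}
\pr
Suppose that $N\le3$, or that $N=4$ and $\alpha^2\ne1$. Propositions \ref{four} and \ref{theta} determine $T$ and $\theta$, and $F=\Lambda^3V$ because $\theta$ is invertible. So Proposition \ref{det} applies.

Suppose that $N=4$ and $\alpha^2=1$, and choose the orientation so that $\alpha=1$. Then $\theta=0$, and $\im T=\im(1+*)$ is one of the two ideals $\mathfrak{sl}_2$ of (O3), say the first. The subspace $F\subset\C^2\otimes\C^2$ is stable under this ideal, so $F=\C^2\otimes E$ for a subspace $E\subset\C^2$. The group $SO(V)$ fixes $T$ and $\theta$, and it is transitive on the subspaces $E$ of a given dimension. Proposition \ref{det} applies again.
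\myqed

It remains to put names to these algebras. The following simple conformal superalgebras are constructed in \cite{K1,K2,CK,FK}. Each is physical for its standard conformal vector, with the dimensions shown.
\[
\begin{array}{c|cccccccc}
 &\Vir&K_1&K_2&K_3&S_2&W_2&K_4'&\CKS\\ \hline
\dim V&0&1&2&3&4&4&4&6\\
\dim F&0&0&0&1&0&2&4&10
\end{array}
\]
Here $K_4'$ is the derived subalgebra of the contact algebra $K_4=\C[\partial]\otimes\Lambda(\C^4)$. The group $O_4$ acts on $K_4'$ by automorphisms that fix $L$, and $V$ is its vector representation. Reflections thus commute with $T$, while they anticommute with $*$. So $K_4'$ has $T=1$. In $K_4'$ we set
\[
U=e_1\bullet(e_2\wedge e_3\wedge e_4)\in A,\qquad L_\alpha=L-\frac\alpha2\,\partial U\qquad(\alpha\in\C).
\]

\begin{proposition}\label{family}
With $L_\alpha$ as its conformal vector, $K_4'$ is a simple physical conformal superalgebra with $N=4$, $\dim F=4$ and $T=1+\alpha*$.
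\end{proposition}
\pr
By (\ref{contr}) we have $\bar U=0$. We saw in the proof of Proposition \ref{det} that $a\in A$ acts on $V$, $F$ and $A$ through $\bar a$. Hence $U_{(0)}=0$, and $U$ is central in $A$. Evaluating (\ref{r4}) on the basis gives $\psi_U(v)=\iota_v\nu$, where $\nu=e_1\wedge e_2\wedge e_3\wedge e_4$. By (C1),
\[
(L_\alpha)_{(0)}=\partial,\qquad(L_\alpha)_{(1)}=L_{(1)},\qquad(L_\alpha)_{(2)}=L_{(2)}+\alpha U_{(1)}.
\]
Since $L_{(2)}\partial U=2U$, $U_{(1)}L=U$ and $U_{(1)}\partial U=0$, we get $(L_\alpha)_{(2)}L_\alpha=0$. So $L_\alpha$ satisfies (V). The weights and the ideals are unchanged, so the algebra is again simple and physical, with the same $A$ and $F$.

The vectors of weight $\frac32$ killed by $(L_\alpha)_{(2)}$ are the $v'=v-\alpha\,\partial\psi_U(v)$ with $v\in V$. The map $v\mapsto v'$ is $A$-equivariant because $U$ is central in $A$. It is an isometry because $u'_{(0)}v'\equiv u_{(0)}v$ and $L_\alpha\equiv L$ modulo the image of $\partial$. Finally,
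\[
\tfrac12\,u'_{(1)}v'=\varphi(u\wedge v)-\frac\alpha2\bigl(u\bullet\psi_U(v)-v\bullet\psi_U(u)\bigr).
\]
By (\ref{contr}) this element acts on $V$ as $u\wedge v+\alpha\,\iota_v\iota_u\nu=(1+\alpha*)(u\wedge v)$.
\myqed

We write $N_4^\alpha=(K_4',L_\alpha)$ for $\alpha^2\ne1$, and $N_4=(K_4',L_1)$.

\begin{note}\rm
These are the algebras so named in \cite[Section 8]{Y}. There $N_4^\alpha$ is introduced through its form on $V\wedge V$, which is $-\langle(1+\alpha*)\,\cdot\,,\cdot\rangle$ in our notation, and is then described as $N_4^0=K_4'$ with the conformal vector $L_\alpha$.
\end{note}

\begin{theorem}[Yamamoto]\label{main}
Up to isomorphism, the simple physical conformal superalgebras are exactly
\[
\Vir,\quad K_1,\quad K_2,\quad K_3,\quad S_2,\quad W_2,\quad N_4,\quad N_4^\alpha\ (\alpha\in\C,\ \alpha^2\ne1),\quad\CKS .
\]
The only isomorphisms between different members of the list are $N_4^\alpha\cong N_4^{-\alpha}$.
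\end{theorem}
\pr
Let $R$ be simple and physical. If $N\ne4$, then by Propositions \ref{six} and \ref{small} we have $N\in\{0,1,2,3,6\}$, and $N$ determines $R$. These values are attained by $\Vir$, $K_1$, $K_2$, $K_3$ and $\CKS$.

If $N=4$ we use Proposition \ref{small}. When $\dim F<4$ we have $\alpha^2=1$, and $R$ is determined by $\dim F\in\{0,2\}$. So it is $S_2$ or $W_2$. When $\dim F=4$, $R$ is determined by $\alpha^2$. By Proposition \ref{family} it is $N_4^\alpha$ if $\alpha^2\ne1$, and $N_4$ if $\alpha^2=1$.

The last assertion follows because $N$, $\dim F$ and, for $N=4$, $\alpha^2$ form a complete set of invariants.
\myqed

Forgetting the conformal vector, we recover the coarser list.

\begin{corollary}
Every simple physical conformal superalgebra is equivalent to $\Vir$, $K_1$, $K_2$, $K_3$, $S_2$, $W_2$, $K_4'$ or $\CKS$.
\end{corollary}

\end{document}
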